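\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UO}{\mathcal{U}}
\newcommand{\RC}{\mathcal{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tor}{Tor}

\title{Half-trees, the Atiyah conjecture and graphs of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a countable group of bounded torsion that splits as a graph of groups with finite edge groups. S\'anchez-Peralta showed that $G$ inherits the strong Atiyah conjecture from its vertex groups. We give a short proof over $\C$, using only the Bass--Serre tree and the basic properties of the von Neumann dimension. The proof works over a subfield $K\subseteq\C$ if the kernel dimensions over the vertex groups are invariant under $\Aut(\C/K)$. This condition is automatic for $K=\R$, and it holds for every $K$ if each vertex group is sofic or locally indicable. We do not remove it in general. We show that it follows from the assertions over $K$ in the original argument, which is written out only over $\C$.
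\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a countable group whose finite subgroups have bounded order, and write $\lcm(G)$ for the least common multiple of these orders. An $n\times m$ matrix $X$ over $\C[G]$ acts on $\ell^2(G)^n$ by right multiplication, and its kernel has a von Neumann dimension. Given a subfield $K\subseteq\C$, one says that $G$ satisfies the \emph{strong Atiyah conjecture over $K$} if
\[
\dim_G\ker X\in\frac{1}{\lcm(G)}\Z
\]
for every matrix $X$ over $K[G]$. The module presented by $X$ has $L^2$-dimension $m-n+\dim_G\ker X$, so this agrees with the formulation in terms of finitely presented modules.

Linnell proved the conjecture for free-by-\{elementary amenable\} groups \cite{Lin}, and Jaikin-Zapirain and L\'opez-\'Alvarez proved it for locally indicable groups \cite{JL}. Its stability under free products, and more generally under splittings over finite groups, is due to S\'anchez-Peralta \cite[Theorem 1.1]{SP}. The purpose of this article is to give a short proof of his result.

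\begin{thm}\label{thm:C}
Let $G$ be a countable group with $\lcm(G)<\infty$ that splits as a graph of groups with finite edge groups. If the vertex groups satisfy the strong Atiyah conjecture over $\C$, then so does $G$.
\end{thm}

The proof in \cite{SP} passes to a graph of $\ast$-regular rings of affiliated operators. A trace computation with finite rank operators shows that a $\Tor_1$ group vanishes, and the structure theorems of Bergman and Dicks for modules over graphs of rings then control the dimensions. HNN-extensions require a second argument, which uses Schofield's theory of universal localization.

We use none of these tools. We regard $\ker X$ as the space of $\ell^2$-solutions of a linear system spread over the Bass--Serre tree. Each edge involves only finitely many unknowns, and we record the values that the global solutions take on them. With these values as boundary conditions, each vertex carries a system given by a matrix over its stabilizer. Cutting a global solution off along a half-tree shows that the gluing map from the vertex spaces to the edge spaces has dense image. Hence $\dim_G\ker X$ is a sum of vertex terms minus a sum of edge terms. Amalgams, HNN-extensions and infinite graphs are all treated at once.

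To state the result over subfields, call a group $H$ \emph{$K$-invariant} if
\[
\dim_H\ker\sigma(Z)=\dim_H\ker Z
\]
for every matrix $Z$ over $\C[H]$ and every $\sigma\in\Aut(\C/K)$, where $\sigma$ acts on the coefficients. Every group is $\C$-invariant. Every group is also $\R$-invariant, because complex conjugation acts isometrically on $\ell^2(H)$. The independence conjecture (see \cite{JZsurvey}) predicts that every group is $K$-invariant for every $K$. This is a theorem for sofic groups \cite{JZbase} and for locally indicable groups \cite{JL}.

\begin{thm}\label{thm:K}
Let $K$ be any subfield of $\C$, and let $G$ be a countable group with $\lcm(G)<\infty$ that splits as a graph of groups with finite edge groups. If the vertex groups are $K$-invariant and satisfy the strong Atiyah conjecture over $K$, then $G$ satisfies the strong Atiyah conjecture over $K$.
\end{thm}

In one respect this falls short of \cite[Theorem 1.1]{SP}, which is stated for every $K$ closed under complex conjugation and has no invariance hypothesis. We have not been able to remove the hypothesis for $K\neq\R,\C$. The proof in \cite{SP} is written over $\C$, with the comment that it is also valid over $K$. We show in Proposition~\ref{prop:compare} that this extension is not a formality. Its key step over $K$ would prove the center conjecture over $K$ for all countable groups. Moreover, over any field for which that argument is valid, our additional hypothesis holds automatically.

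Several earlier ideas are close to ours. Cutting along a half-tree underlies the Fredholm module in Linnell's proof for free groups \cite{Lin}, as well as the operators in \cite[Section 3]{SP}. Decomposing a matrix along finite subtrees is in the spirit of Waldhausen's Mayer--Vietoris presentations \cite{Wal}. Formulas of the type ``vertices minus edges'' for kernel dimensions were obtained by Aomoto for periodic operators on trees \cite{Aom}, and by Belinschi, Bercovici and Liu for sums of operators that are free with amalgamation \cite{BBL}. The latter result, proved by analytic subordination, is the closest precedent we know for Proposition~\ref{prop:formula}. Their compression to the support of the expectation of the kernel projection corresponds to our choice of boundary conditions. The maximization used for Theorem~\ref{thm:K} is analogous to Friedman's maximum excess of a sheaf on a graph \cite{Fri}. Finally, the recent preprint \cite{Arb} concerns arbitrary edge groups. Its full text was not available to us, and we make no comparison with it.

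\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the standard facts we use. In Section~\ref{sec:GG} we prove the dimension formula and Theorem~\ref{thm:C}, and in Section~\ref{sec:K} we deduce Theorem~\ref{thm:K}. Section~\ref{sec:comments}, on which neither theorem depends, discusses the invariance hypothesis.

\section{Preliminaries}\label{sec:prelim}

All groups are countable. For a set $\Omega$, we view $\ell^2(\Omega)^n$ as the space of square-summable functions from $\Omega$ to the row space $\C^n$. If $\Omega\subseteq G$, then $g\in G$ maps $\ell^2(\Omega)^n$ isometrically onto $\ell^2(g\Omega)^n$ by $(gx)(h)=x(g^{-1}h)$. The stabilizer of a point $i$ of a $G$-set is denoted by $G_i$.

\subsection{The von Neumann dimension}

By a \emph{Hilbert $G$-module} we mean a Hilbert space $P$ with a unitary $G$-action that embeds isometrically and equivariantly in $\ell^2(G)^k$ for some finite $k$. Its dimension $\dim_GP$ is the von Neumann trace of the orthogonal projection onto its image. We need the following properties; see \cite[Section 1.1]{Luck}.

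\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} If $d\colon P\to Q$ is a bounded equivariant map of Hilbert $G$-modules, then $\dim_GP=\dim_G\ker d+\dim_G\overline{\im d}$.
\item\label{D2} If $P$ is a closed submodule of $Q$, then $\dim_GP\leq\dim_GQ$, with equality only if $P=Q$.
\item\label{D3} Let $I$ be a $G$-set, and let $G$ act unitarily on a Hilbert sum $P=\bigoplus_{i\in I}P_i$ with $gP_i=P_{gi}$. Suppose that each $P_i$ is a Hilbert $G_i$-module and that $P_i=0$ outside finitely many orbits. Then $P$ is a Hilbert $G$-module and
\[
\dim_GP=\sum_{i\in G\backslash I}\dim_{G_i}P_i .
\]
\item\label{D4} If $G$ is finite, then $\dim_GP=\dim_\C P/|G|$.
\end{enumerate}
Property \ref{D3} is the invariance of dimension under induction, applied to each orbit.

\subsection{Matrices as linear systems}

Write an $n\times m$ matrix over $\C[G]$ as $X=\sum_{s\in S}X_ss^{-1}$, where $S\subseteq G$ is finite and non-empty and the $X_s$ are scalar matrices. Then $x\in\ell^2(G)^n$ lies in $\ker X$ if and only if it satisfies
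\begin{equation}\tag{$E_g$}
\sum_{s\in S}x(gs)X_s=0
\end{equation}
for every $g\in G$. We shall also use the converse translation. Here an \emph{equation} is a homogeneous linear equation in finitely many coordinates.

\begin{lem}\label{lem:system}
Let a group $H$ act freely on a set $\Omega$ with finitely many orbits. Consider finitely many equations on $\ell^2(\Omega)^n$, together with all their $H$-translates. Their solution space is isomorphic, as a Hilbert $H$-module, to the kernel of a matrix over $\C[H]$ whose coefficients are those of the equations.
\end{lem}

\begin{proof}
A choice of $r$ orbit representatives identifies $\ell^2(\Omega)^n$ with $\ell^2(H)^{rn}$. An equation then reads $\sum_{s\in H}x(s)a_s=0$, where the columns $a_s\in\C^{rn}$ are almost all zero. Its translates together say that $x\cdot\sum_sa_ss^{-1}=0$. Take the matrix with one column $\sum_sa_ss^{-1}$ for each of the given equations.
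\end{proof}

\section{Graphs of groups with finite edge groups}\label{sec:GG}

Let $G$ split as a graph of groups with finite edge groups, and let $T$ be the Bass--Serre tree \cite{Serre}, with vertex set $V$ and edge set $E$. The stabilizers of vertices and edges are conjugates of the vertex and edge groups. We orient each edge $e$, from $o(e)$ to $t(e)$, in a $G$-invariant way. A \emph{cell} is a vertex or an edge.

Fix an $n\times m$ matrix $X=\sum_{s\in S}X_ss^{-1}$ over $\C[G]$ and put $M=\ker X$. Choose a vertex $v_0$ and a finite subtree $Y\subseteq T$ that contains $s^{-1}v_0$ for all $s\in S$. For each cell $c$ of $T$, set
\[
\Omega_c=\{g\in G: c\in gY\}.
\]
These sets have the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{a} We have $\Omega_{gc}=g\Omega_c$, and $\Omega_e\subseteq\Omega_v$ if $v$ is an endpoint of $e$.
\item\label{b} The cells $c$ with $g\in\Omega_c$ form the non-empty finite tree $gY$. In particular, $\Omega_c$ is empty outside finitely many orbits of cells.
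\item\label{c} Each $\Omega_c$ is a finite union of cosets $G_cg$, one for each value of $g^{-1}c$ in $Y$. In particular, $\Omega_e$ is finite for every edge $e$.
\item\label{d} We have $gS\subseteq\Omega_{gv_0}$, since $gv_0=gs\cdot s^{-1}v_0$. Thus $(E_g)$ makes sense for functions on $\Omega_{gv_0}$.
\end{enumerate}

\begin{defn}
A \emph{boundary condition} is a family $W=(W_e)_{e\in E}$ of linear subspaces $W_e\subseteq\ell^2(\Omega_e)^n$ with $gW_e=W_{ge}$ for all $g\in G$. For a vertex $v$, let $M_v(W)$ be the space of all $x\in\ell^2(\Omega_v)^n$ such that
\begin{enumerate}[label=(\roman*)]
\item $x$ satisfies $(E_g)$ whenever $gv_0=v$; and
\item $x|_{\Omega_e}\in W_e$ for every edge $e$ incident to $v$.
\end{enumerate}
\end{defn}

Note that $gM_v(W)=M_{gv}(W)$. We say that $W$ is \emph{defined over $K$} if every $W_e$ is cut out by equations with coefficients in $K$.

\begin{lem}\label{lem:local}
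The space $M_v(W)$ is isomorphic to the kernel of a matrix over $\C[G_v]$. If $X$ and $W$ are defined over $K$, then this matrix can be taken over $K[G_v]$.
\end{lem}

\begin{proof}
By \ref{c} and Lemma~\ref{lem:system}, it suffices to express (i) and (ii) by finitely many $G_v$-orbits of equations. The elements $g$ in (i) form at most one $G_v$-orbit. In (ii), each edge imposes finitely many equations, because $\Omega_e$ is finite, and only edges with $\Omega_e\neq\emptyset$ matter. For such an edge, the pair $(v,e)$ is a $G$-translate of one of the finitely many incident pairs in $Y$. Hence these edges form finitely many $G_v$-orbits.
\end{proof}

Consider the external Hilbert sums
\[
C^0(W)=\bigoplus_{v\in V}M_v(W),\qquad C^1(W)=\bigoplus_{e\in E}W_e .
\]
By \ref{b}, \ref{D3} and \ref{D4}, they are Hilbert $G$-modules, and the difference of their dimensions is
\begin{equation}\label{eq:chi}
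\chi(W):=\sum_{v\in G\backslash V}\dim_{G_v}M_v(W)-\sum_{e\in G\backslash E}\frac{\dim_\C W_e}{|G_e|},
\end{equation}
where only finitely many terms are non-zero. The boundary condition that interests us consists of the values of the global solutions:
\[
W^X_e=\{x|_{\Omega_e}:x\in M\}.
\]

\begin{prop}\label{prop:formula}
We have $\dim_G\ker X=\chi(W^X)$.
\end{prop}

\begin{proof}
For any boundary condition $W$, define the equivariant map
\[
d\colon C^0(W)\to C^1(W),\qquad (d\xi)_e=\xi_{t(e)}|_{\Omega_e}-\xi_{o(e)}|_{\Omega_e}.
\]
Let $N$ be the number of vertices of $Y$. A value $\xi_v(g)$ enters $d\xi$ only at edges of $gY$, and there are fewer than $N$ of these. Hence $\|d\xi\|^2\leq 2N\|\xi\|^2$, so $d$ is well defined and bounded.

Since $gY$ is connected, $d\xi=0$ means that, for each $g$, the value $\xi_v(g)$ is the same at all vertices $v$ of $gY$. Equivalently, there is a unique function $x\colon G\to\C^n$ with $\xi_v=x|_{\Omega_v}$ for all $v$. In that case $\|\xi\|^2=N\|x\|^2$. The conditions (i), taken over all vertices, say that $x$ satisfies every $(E_g)$. Therefore $x\mapsto(x|_{\Omega_v})_{v\in V}$ is a multiple of an equivariant isometry from
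\[
M(W):=\{x\in M: x|_{\Omega_e}\in W_e\text{ for all }e\in E\}
\]
onto $\ker d$. By \ref{D1},
\begin{equation}\label{eq:rank}
\dim_GM(W)=\dim_GC^0(W)-\dim_G\overline{\im d}.
\end{equation}

Now take $W=W^X$, so that $M(W)=M$. It remains to show that $d$ has dense image. Let $e$ be an edge and let $w\in W_e^X$, say $w=x|_{\Omega_e}$ with $x\in M$. Deleting $e$ divides $T$ into two half-trees. Let $T_e$ be the one containing $t(e)$, and put
\[
\xi_v=\begin{cases}x|_{\Omega_v}&\text{if }v\in T_e,\\ 0&\text{otherwise.}\end{cases}
\]
Each $\xi_v$ lies in $M_v(W^X)$ and $\|\xi\|^2\leq N\|x\|^2$, so $\xi\in C^0(W^X)$. Every edge other than $e$ has both endpoints in the same half-tree, so $d\xi$ vanishes on it, while $(d\xi)_e=w$. Thus $\im d$ contains every summand $W^X_e$ of $C^1(W^X)$, and it is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $X$ be a matrix over $\C[G]$. By Proposition~\ref{prop:formula}, $\dim_G\ker X$ is the finite sum \eqref{eq:chi} with $W=W^X$. By Lemma~\ref{lem:local} and the hypothesis, the term of a vertex $v$ lies in $\frac1{\lcm(G_v)}\Z$. The term of an edge $e$ lies in $\frac1{|G_e|}\Z$. Both $\lcm(G_v)$ and $|G_e|$ divide $\lcm(G)$, and the theorem follows.
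\end{proof}

\begin{rem}
The polar decomposition of $d$ gives an isomorphism of Hilbert $G$-modules
\[
\ker X\oplus C^1(W^X)\cong C^0(W^X).
\]
Thus, after adding modules induced from the finite edge groups, $\ker X$ becomes a finite sum of modules induced from kernels of matrices over the vertex groups.
\end{rem}

\section{Subfields of the complex numbers}\label{sec:K}

We keep the notation of Section~\ref{sec:GG}. To run the same proof over $K$, we need $W^X$ to be defined over $K$. Automorphisms of $\C$ do not preserve square-summability in general, so we first characterize $W^X$ in terms of $\chi$.

\begin{lem}\label{lem:max}
Every boundary condition $W$ satisfies $\chi(W)\leq\chi(W^X)$. If equality holds, then $W_e^X\subseteq W_e$ for every edge $e$.
\end{lem}

\begin{proof}
By \eqref{eq:rank}, \ref{D2} and Proposition~\ref{prop:formula},
\[
\chi(W)\leq\dim_GM(W)\leq\dim_GM=\chi(W^X).
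\]
In the case of equality, \ref{D2} gives $M(W)=M$, which is the stated inclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Let $X$ be a matrix over $K[G]$ and let $\sigma\in\Aut(\C/K)$. Since the sets $\Omega_e$ are finite, $\sigma$ acts coordinatewise on the spaces $\ell^2(\Omega_e)^n$, and it carries $W^X$ to a boundary condition $\sigma W^X$. As $\sigma$ fixes $X$, applying $\sigma$ to the equations of $M_v(W^X)$ gives equations for $M_v(\sigma W^X)$. So if $Z_v$ is the matrix from Lemma~\ref{lem:local}, then
\[
M_v(W^X)\cong\ker Z_v\quad\text{and}\quad M_v(\sigma W^X)\cong\ker\sigma(Z_v).
\]
These have the same dimension because $G_v$ is $K$-invariant. Also $\dim_\C\sigma W^X_e=\dim_\C W_e^X$. Hence $\chi(\sigma W^X)=\chi(W^X)$. Lemma~\ref{lem:max} gives $W_e^X\subseteq\sigma W_e^X$, and the two spaces are equal because they have the same finite dimension.

It follows that the reduced row echelon basis of $W_e^X$, being unique, is fixed by $\Aut(\C/K)$. The fixed field of this group is $K$, since $\C$ is algebraically closed of characteristic zero. Thus $W^X$ is defined over $K$. By Lemma~\ref{lem:local}, each $M_v(W^X)$ is the kernel of a matrix over $K[G_v]$, and we conclude as in the proof of Theorem~\ref{thm:C}.
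\end{proof}

\section{Further comments and a question}\label{sec:comments}

Let $K\subseteq\C$ be closed under complex conjugation. Write $\UO(G)$ for the algebra of operators affiliated to the von Neumann algebra of $G$, and $\RC_{K[G]}$ for the smallest $\ast$-regular subring of $\UO(G)$ containing $K[G]$. The \emph{center conjecture} predicts that $\RC_{K[G]}\cap\C=K$. It holds for sofic groups \cite{JZbase} and for locally indicable groups \cite{JL}. As far as we know, it is open in general.

For free products, the vanishing of $\Tor_1$ in \cite[Proposition 3.3]{SP}, read over $K$, amounts to the following statement.
\begin{itemize}
\item[$(\ast_K)$] For all groups $A$ and $B$, with $G=A\ast B$, the natural map
\[
\UO(G)\otimes_K\UO(G)\to\bigl(\UO(G)\otimes_{\RC_{K[A]}}\UO(G)\bigr)\oplus\bigl(\UO(G)\otimes_{\RC_{K[B]}}\UO(G)\bigr)
\]
is injective.
\end{itemize}
The proof of $(\ast_\C)$ in \cite{SP} identifies $\ell^2(G)\otimes_\C\ell^2(G)$ with the space of finite rank operators. Over $K$ one meets $\ell^2(G)\otimes_K\ell^2(G)$ instead, and its map to that space is not injective when $K\neq\C$. The next proposition shows what an extension to $K$ would entail.

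\begin{prop}\label{prop:compare}
Assume $(\ast_K)$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\RC_{K[H]}\cap\C=K$ for every group $H$; and
\item if the strong Atiyah conjecture over $K$ is closed under free products, as is deduced from $(\ast_K)$ in \cite{SP}, then every group that satisfies it is $K$-invariant.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\lambda\in\RC_{K[H]}\cap\C$, and let $A$ and $B$ be copies of $H$. The element $\lambda\otimes1-1\otimes\lambda$ lies in the kernel of the map in $(\ast_K)$, so it is zero. Hence $1$ and $\lambda$ are linearly dependent over $K$.

(ii) We use two known results. First, if $H$ satisfies the strong Atiyah conjecture over $K$, then $\RC_{K[H]}$ is semisimple; this is quoted from Henneke's thesis in \cite[Proposition 2.8]{SP}. Second, a simple left noetherian ring has exactly one Sylvester matrix rank function \cite{JLrank}.

Let $A$ satisfy the conjecture over $K$, and put $H=A\ast\Z\ast\Z$ and $\RC=\RC_{K[H]}$. Then $H$ satisfies the conjecture over $K$, so $\RC$ is semisimple. All non-trivial conjugacy classes of $H$ are infinite, so an element of $\UO(H)$ that commutes with $H$ is a scalar. By (i), the center of $\RC$ is $K$. Hence $\RC$ is simple artinian.

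Let $Z$ be an $n\times m$ matrix over $\C[A]$, let $L$ be the field generated over $K$ by its coefficients, and let $\sigma\in\Aut(\C/K)$. The ring $\RC\otimes_KL$ is simple, because $\RC$ is simple with center $K$. It is left noetherian, being a central localization of a quotient of a polynomial ring over $\RC$ in finitely many variables. Consider the two homomorphisms $\RC\otimes_KL\to\UO(H)$ given by
\[
r\otimes\lambda\mapsto r\lambda\quad\text{and}\quad r\otimes\lambda\mapsto r\sigma(\lambda).
\]
By uniqueness, they pull the von Neumann rank back to the same Sylvester matrix rank function. Evaluating at $Z$ and using \ref{D3}, we get $n-\dim_A\ker Z=n-\dim_A\ker\sigma(Z)$.
\end{proof}

The issue is not particular to either method. Suppose that $A$ and $B$ are torsion-free and that $A\ast B$ satisfies the strong Atiyah conjecture over $K$. For any $\lambda\in\RC_{K[A]}\cap\C$, the division ring $\RC_{K[A\ast B]}$ contains $K(\lambda)[B]$, so $B$ satisfies the conjecture over $K(\lambda)$. Thus closure under free products over $K$ either excludes scalars $\lambda\notin K$ for such groups or includes a base change theorem. A positive answer to the following question would remove the additional hypothesis from Theorem~\ref{thm:K}.

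\begin{question}
Is every group that satisfies the strong Atiyah conjecture over $K$ also $K$-invariant?
\end{question}

\end{document}
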